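\documentclass[10pt]{amsart}
\usepackage{amssymb,eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\Los}{{\L}o{\'s}}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FA}{\mathfrak{A}}
\newcommand{\FB}{\mathfrak{B}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\lcf}{\operatorname{lcf}}
\newcommand{\lek}{\trianglelefteq}
\newcommand{\ind}{\mathop{\perp}\nolimits}
\newcommand{\dotminus}{\mathbin{\dot{-}}}

\begin{document}

\title{Using Ultrapowers to Detect Low and Simple Metric Theories}
\author{Claude}
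\date{Autonomous unpublished manuscript}

\begin{abstract}
Keisler extended his pre-ordering from first order theories to metric theories, and asked whether, given a large cardinal, the metric theories with neither SOP$_2$ nor TP$_2$ are closed downward. We show that they are if there is a supercompact cardinal: one regular ultrafilter then saturates exactly these theories. In ZFC we find a regular ultrafilter that saturates exactly the low metric theories. We also construct, in ZFC, regular ultrafilters that are OK but not good, as asked for by Dow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The order $\lek$ of [Ke67] ranks complete theories by the regular ultrafilters that saturate them. A regular ultrafilter $\cu D$ over a set of cardinality $\lambda$ \emph{saturates} $T$ if $\cu M_{\cu D}$ is $\lambda^+$-saturated for every model $\cu M$ of $T$. We write $T'\lek T$ if every regular ultrafilter that saturates $T$ saturates $T'$.

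In [Ke22], Keisler carried this order over to metric theories. He showed that the stable theories lie strictly below the unstable ones, that the random graph is minimal among unstable theories, that $T^*_{feq}$ is minimal among TP$_2$ theories, and that SOP$_2$ theories are maximal. For general unstable theories these results are lower bounds, and they leave open the possibility that some simple metric theory is maximal. The paper ends by asking whether, in the presence of a large cardinal, a metric theory below one with neither SOP$_2$ nor TP$_2$ must also have neither.

Here we supply upper bounds, and obtain two new dividing lines among the unstable metric theories. Our results are the following.

\begin{itemize}
\item[A.] Theorem \ref{t-low}: For every uncountable $\lambda$, some regular ultrafilter over $\lambda$ saturates exactly the low metric theories. This is proved in ZFC.
\item[B.] Theorem \ref{t-simple}: If $\sigma$ is an uncountable supercompact cardinal, some regular ultrafilter over $\sigma^+$ saturates exactly the simple metric theories.
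\item[C.] Theorem \ref{t-dichotomy}: A metric theory is simple if and only if it has neither SOP$_2$ nor TP$_2$.
\end{itemize}

By B and C, Keisler's question has an affirmative answer if there is a supercompact cardinal. By A and C, it has an affirmative answer in ZFC when the upper theory is low (Corollary \ref{c-main}).

One would like to prove B in ZFC. We have not done so, and to our knowledge this is open for first order theories as well. We do remove one obstacle. An ultrafilter as in B saturates non-low first order theories, so it is OK (or \emph{flexible}) by [Ma12], and it is not good. Dow [Do85] asked for ultrafilters that are OK but not good. The constructions we know of, in [MS14], [MS15] and [MS16], all use at least a measurable cardinal.

\begin{itemize}
\item[D.] Theorem \ref{t-OK}: In ZFC, for every uncountable regular cardinal $\lambda$ there is a regular ultrafilter over $\lambda$ that is OK but not good.
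\end{itemize}

The question in [Ke22] speaks of a ``compact'' cardinal, but the theorem of [MS16] to which it refers assumes a supercompact one. That is our hypothesis too, and we do not know whether strong compactness is enough. We also leave open the other question of [Ke22], whether every metric theory is $\lek$-equivalent to a first order theory. In the absence of such a reduction, we prove A and B directly.

The first order cases of A, B and C are due to Ulrich [Ul17], Malliaris and Shelah [MS16], and Shelah [Sh78] respectively, and we follow their general plan. Passing to a quotient Boolean algebra, and omitting types by means of its chain condition, are ideas of [MS13]. Enlarging the algebra to solve one problem at a time is the method of [MS21]. Lemma \ref{l-cover} is a continuous form of the fact, from [MS16], that simple theories are explicitly simple. For thick positive theories, Dmitrieva, Gallinaro and Kamsma [DGK23] proved the weaker form of C with SOP$_1$ in place of SOP$_2$.

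In continuous logic dividing is a matter of degree. We measure it by a real number, and use lowness to show that this number is upper semicontinuous. The proof of D uses independent families as in Kunen [Ku72]. What is new there is the limit step, which ensures that every set is decided at a bounded stage.

\section{Preliminaries on simple metric theories}

We use the terminology of [Ke22] and [BBHU08]. In particular, there are countably many strict formulas, they approximate all formulas uniformly, and regular ultrapowers are $\aleph_1$-saturated.

\begin{convention}
$T$ is a complete metric theory with a countable vocabulary, and $\FM$ is a sufficiently saturated and homogeneous model of $T$. The letters $x,y$ denote finite tuples of variables. A formula with parameters also stands for the condition that its value is $0$. Finally, $I$ is a set of uncountable cardinality $\lambda$.
\end{convention}

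For a set $\Phi(x)$ of formulas with parameters, let $v(\Phi)$ be the supremum of $\inf_x\max\Phi_0$ over the finite $\Phi_0\subseteq\Phi$, with $v(\emptyset)=0$. Thus $\Phi$ is satisfiable in $\FM$ if and only if $v(\Phi)=0$. When a formula $\varphi(x,y)$ and a family $\langle b_i\rangle$ are understood, the \emph{value} of a set $J$ of indices is $v(\{\varphi(x,b_i)\colon i\in J\})$. Given $r<r'$, to \emph{rescale} $\varphi$ is to compose it with a non-decreasing connective that is $0$ on $[0,r]$ and $1$ on $[r',1]$.

\begin{df}
A formula $\varphi(x,y)$ has the \emph{tree property} if there are $k\ge2$ and $\langle b_\nu\rangle_{\nu\in\omega^{<\omega}}$ such that every chain has value $0$, and any $k$ distinct siblings have value $1$. $T$ is \emph{simple} if no formula has the tree property.
\end{df}

A set $\Phi(x,b)$ \emph{divides over} $A$ if $v(\bigcup_i\Phi(x,b_i))>0$ for some $A$-indiscernible sequence $\langle b_i\rangle_{i<\omega}$ with $b_0=b$. We write $A\ind_CB$ if $\tp(A/BC)$ does not divide over $C$. A metric theory is a special case of a thick positive theory, so the following applies.

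\begin{fact}\label{f-simple}
([BY03a], [BY03b], [DGK23]; see also [Ka25].) Suppose $T$ is simple. Then $\ind$ is invariant and symmetric, has finite character, and is transitive: $A\ind_CBB'$ if and only if $A\ind_CB$ and $A\ind_{CB}B'$. Moreover:
\begin{itemize}
\item[(i)] Local Character: For each finite $a$ and each $B$ there is a countable $C\subseteq B$ with $a\ind_CB$.
\item[(ii)] Extension: If $A\subseteq B$, a set of formulas over $B$ that does not divide over $A$ extends to a complete type over $B$ that does not divide over $A$.
\item[(iii)] Independence Theorem: Suppose $\cu N\prec\FM$, $B\ind_{\cu N}B'$, $a\equiv_{\cu N}a'$, $a\ind_{\cu N}B$, and $a'\ind_{\cu N}B'$. Then some $a''$ realizes $\tp(a/\cu NB)\cup\tp(a'/\cu NB')$ and satisfies $a''\ind_{\cu N}BB'$.
\end{itemize}
\end{fact}

In (iii), $\cu N$ need not be complete, since it has the same definable closure as its completion.

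\begin{df}\label{d-low}
$T$ is \emph{low} if it is simple and, for each formula $\varphi(x,y)$ and $\varepsilon>0$, there is a $k$ such that for every indiscernible sequence $\langle b_i\rangle_{i<\omega}$,
$$v(\{\varphi(x,b_i)\colon i<\omega\})\le v(\{\varphi(x,b_i)\colon i<k\})+\varepsilon .$$
\end{df}

For a first order theory this is the usual notion, which goes back to [Bu99].

\section{SOP$_2$, TP$_2$, and the tree property}

We recall two definitions from [Ke22]. $T$ has SOP$_2$ if for some formula and some family indexed by $2^{<\omega}$, chains have value $0$ and incomparable pairs have value $1$. $T$ has TP$_2$ if for some formula there is an $\omega\times\omega$ array whose rows are mutually indiscernible and form an indiscernible sequence, in which no row is satisfiable but every choice of one entry from each row is.

Let $L_0$ be the language of $\omega^{<\omega}$ with the tree order, the meet, and the lexicographic order. Let $L_s$ be $L_0$ together with a predicate for each level. A family is \emph{$L$-indiscernible} if the type of a tuple from it depends only on the quantifier-free $L$-type of its indices.

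\begin{fact}\label{f-trees}
([KKS14], [TT12].) Let $L$ be $L_0$ or $L_s$. For each family $\langle a_\nu\rangle_{\nu\in\omega^{<\omega}}$ there is an $L$-indiscernible family $\langle b_\nu\rangle_{\nu\in\omega^{<\omega}}$ with the following property. If a condition $\theta\le r$ holds in the first family at all tuples of indices of some quantifier-free $L$-type, then it holds at those tuples in the second.
\end{fact}

The cited papers treat first order structures. The statement above follows by applying their result to the relations $\theta\le r$ and using the saturation of $\FM$. The next proof adapts first order arguments from [Sh78], [KK11] and [KKS14].

\begin{thm}\label{t-dichotomy}
A metric theory is simple if and only if it has neither SOP$_2$ nor TP$_2$.
\end{thm}

\begin{proof}
The map $\nu\mapsto1^{\nu_0}0\,1^{\nu_1}0\cdots$ sends chains to chains and siblings to incomparable nodes, so SOP$_2$ implies the tree property. In a TP$_2$ array there are $k$ and $r>0$ such that any $k$ entries of a row have value at least $r$. Put the entry $(0,0)$ at the root and the entry $(n,i)$ at each node of length $n$ that ends in $i$, and rescale. This gives the tree property.

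Conversely, suppose $T$ does not have TP$_2$, and $\varphi$, $k$, $\langle b_\nu\rangle$ witness the tree property. We may assume that the family is $L_s$-indiscernible.

Suppose that for every $m$ there are pairwise incomparable $\eta_1,\ldots,\eta_m$ such that $\{\eta_i{}^\frown0\colon i\le m\}$ has value at most $1/2$. For every $f$, the set $\{\eta_i{}^\frown f(i)\colon i\le m\}$ has the same value, by indiscernibility. Any $k$ children of one $\eta_i$ have value $1$. By compactness and Ramsey's theorem, $\varphi\dotminus1/2$ witnesses TP$_2$, a contradiction.

So for some $m\ge2$ all such sets have value greater than $1/2$. Rescale, and reindex by $\nu\mapsto(0,0,\nu_0,0,\nu_1,0,\ldots,\nu_{|\nu|-1},0)$. We obtain a formula and a family such that:
\begin{itemize}
\item[$(*)_m$] chains have value $0$, and any $m$ pairwise incomparable nodes have value $1$.
\end{itemize}
Take the least $m\ge2$ for which some $\varphi$ and $\langle b_\nu\rangle$ satisfy $(*)_m$. We may assume that the family is $L_0$-indiscernible. It suffices to show that $m=2$, so suppose $m\ge3$.

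Consider two chains of length $\ell$ such that each node of one is incomparable with each node of the other. By indiscernibility, the value $r_\ell$ of their union depends only on $\ell$.

If $r_\ell=0$ for all $\ell$, then $\max(\varphi(x,y_0),\varphi(x,y_1))$ and the pairs $(b_{0^\frown\nu},b_{1^\frown\nu})$ satisfy $(*)_{\lceil m/2\rceil}$. This contradicts the choice of $m$.

If $r_\ell>0$, let $\nu^\dagger$ be the result of inserting $\ell-1$ zeros before each entry of $\nu$. After rescaling, $\max_{i<\ell}\varphi(x,y_i)$ and the tuples $\langle b_{\nu^\dagger{}^\frown0^i}\rangle_{i<\ell}$ satisfy $(*)_2$. This again contradicts the choice of $m$.
\end{proof}

\section{Ultrafilters built from Boolean algebras}

A filter $\cu D_0$ over $I$ is \emph{good} if every monotone map from the finite subsets of $\lambda$ into $\cu D_0$ has a multiplicative refinement with values in $\cu D_0$.

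\begin{fact}\label{f-existence}
([MS13], Theorem 8.1, for completions of free algebras; [Ul18] in general.) Let $\FB$ be a complete Boolean algebra with the $\lambda^+$-chain condition and $|\FB|\le2^\lambda$. There is a homomorphism $h$ from $\cu P(I)$ onto $\FB$ such that $h^{-1}(1)$ is a regular good filter.
\end{fact}

Given such an $h$ and an ultrafilter $\cu U$ of $\FB$, the set $\cu D=h^{-1}(\cu U)$ is a regular ultrafilter over $I$. We say that $\cu D$ is \emph{built from} $(\FB,\cu U)$. We write $\St(\FB)$ for the Stone space, and $[a]$ for the clopen set given by $a\in\FB$. Fix a set $Y$ of $\lambda$ variables, and let $S_Y(T)$ be the space of complete types in $Y$, with the logic topology.

\begin{df}\label{d-problem}
A \emph{$T$-problem over} $\FB$ consists of a continuous map $\pi\colon\St(\FB)\to S_Y(T)$, a countable set $Y_0\subseteq Y$, and strict formulas $\varphi_\alpha(x,Y)$ for $\alpha<\lambda$.

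For $\cu W\in\St(\FB)$, let $b^{\cu W}$ realize $\pi(\cu W)$ and let $A^{\cu W}$ be its $Y_0$-part. For $u\subseteq\lambda$ put
$$\Phi_u^{\cu W}=\{\varphi_\alpha(x,b^{\cu W})\colon\alpha\in u\}.$$
The problem is \emph{posed at} $\cu U$ if $\Phi^{\cu U}_\lambda$ does not divide over $A^{\cu U}$. A \emph{solution in} $\cu U$ is a family $\langle c_\alpha\rangle_{\alpha<\lambda}$ in $\cu U$ such that for all finite $u$ and all $\cu W$,
$$\bigwedge_{\alpha\in u}c_\alpha\in\cu W\quad\Rightarrow\quad v(\Phi^{\cu W}_u)\le1/2 .$$
\end{df}

\begin{rmk}\label{r-problem}
(i) For finite $u$, the function $\cu W\mapsto v(\Phi_u^{\cu W})$ is continuous.

(ii) A problem over a subalgebra of $\FB$ can be regarded as a problem over $\FB$, and its solutions remain solutions.

(iii) A continuous real function on $\St(\FB)$ depends on only countably many elements of $\FB$. So every problem comes from a subalgebra of cardinality at most $\lambda$. If $|\FB|\le2^\lambda$, there are at most $2^\lambda$ problems over $\FB$, for all theories together.
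\end{rmk}

\begin{lemma}\label{l-transfer}
Suppose $T$ is simple, $\cu D$ is built from $(\FB,\cu U)$, and every $T$-problem posed at $\cu U$ has a solution in $\cu U$. Then $\cu D$ saturates $T$.
\end{lemma}

\begin{proof}
Let $\cu M\models T$, let $b$ be a $Y$-indexed family in $M^I$, and let $p(x)$ be a complete type over $b$ in the sense of $\cu M_{\cu D}$. Let $\pi(\cu W)$ be the type of $b$ in the ultrapower modulo $h^{-1}(\cu W)$. By the \Los\ Theorem, $\pi$ is continuous. By Local Character, $p$ does not divide over the $Y_0$-part of $b$ for some countable $Y_0$. Let $\langle\varphi_\alpha\rangle_{\alpha<\lambda}$ list the strict formulas that vanish in $p$. This problem is posed at $\cu U$, so it has a solution $\langle c_\alpha\rangle$.

Choose $C_\alpha\subseteq I$ with $h(C_\alpha)=c_\alpha$. For finite $u$, let $C_u=\bigcap_{\alpha\in u}C_\alpha$ and
$$E_u=\{t\in I\colon\cu M\models\inf_x\max_{\alpha\in u}\varphi_\alpha(x,b[t])<3/4\}.$$
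Then $h(C_u\setminus E_u)=0$, since any $\cu W$ containing this element would have $v(\Phi_u^{\cu W})\ge3/4$. So
$$\delta(u)=I\setminus\bigcup_{w\subseteq u}(C_w\setminus E_w)$$
defines a monotone map into $h^{-1}(1)$. Let $\delta'$ be a multiplicative refinement, and let $\{X_\alpha\colon\alpha<\lambda\}$ regularize $h^{-1}(1)$. Put $C'_\alpha=C_\alpha\cap\delta'(\{\alpha\})\cap X_\alpha$, which is in $\cu D$.

For each $t$, the set $u(t)=\{\alpha\colon t\in C'_\alpha\}$ is finite and $t\in E_{u(t)}$. Choose $a[t]$ with $\varphi_\alpha(a[t],b[t])<3/4$ for all $\alpha\in u(t)$. In $\cu M_{\cu D}$ we have $\varphi_\alpha(a,b)\le3/4$ for every $\alpha$. The list is closed, up to equivalence, under $\varphi\mapsto\min(1,2\varphi)$. Hence all these values are $0$, and $a$ realizes $p$.
\end{proof}

\section{Theories that are not saturated}\label{s-omit}

\begin{convention}
In this section $\sigma$ is $\aleph_0$ or strongly inaccessible, and $\sigma^+\le\lambda$.
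\end{convention}

Consider the functions $p$ whose domain is a subset of $\sigma^+$ of cardinality less than $\sigma$, with $p(\alpha)\in[\alpha]^{<\sigma}$ for each $\alpha$ in the domain. Order them by extension. Let $\FA_\sigma$ be the Boolean completion, and let $\dot s_\alpha$ name the generic value at $\alpha$. By the $\Delta$-system lemma, $\FA_\sigma$ has the $\sigma^+$-chain condition. For $\alpha<\beta<\sigma^+$, let
$$e_{\alpha\beta}=\|\,\alpha\in\dot s_\beta\mbox{ and }\dot s_\alpha=\dot s_\beta\cap\alpha\,\|.$$
These elements have the finite intersection property, as shown by the conditions $\langle u\cap\alpha\rangle_{\alpha\in u}$ for finite $u$.

\begin{lemma}\label{l-linked}
In a Boolean algebra with the $\sigma^+$-chain condition, every family of $\sigma^+$ nonzero elements has, for each finite $k$, a subfamily of size $k$ with nonzero meet.
\end{lemma}

\begin{proof}
This is trivial for $k=1$. If it holds for $k$, we can choose $\sigma^+$ pairwise disjoint sets of $k$ indices, each with nonzero meet. Two of these meets are compatible, so it holds for $2k$.
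\end{proof}

\begin{lemma}\label{l-omit}
Suppose $\FB$ has the $\sigma^+$-chain condition and contains $\FA_\sigma$ as a complete subalgebra, every $e_{\alpha\beta}$ is in $\cu U$, and $\cu D$ is built from $(\FB,\cu U)$.
\begin{itemize}
\item[(i)] Every theory saturated by $\cu D$ is simple.
\item[(ii)] If $\sigma=\aleph_0$, every theory saturated by $\cu D$ is low.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that a maximal antichain $\{a_i\}$ of $\FB$ is the image under $h$ of a partition of $I$. Choose $A_i$ with $h(A_i)=a_i$, and let $\delta'$ be a multiplicative refinement of
$$\delta(u)=I\setminus\bigcup\{A_i\cap A_j\colon i,j\in u,\ i\ne j\}.$$
The sets $A_i\cap\delta'(\{i\})$ are disjoint and have the same images as the $A_i$. The complement of their union has image $0$ by maximality, so it can be added to any one of them.

Hence there are functions $s_\alpha\colon I\to[\alpha]^{<\sigma}$ with $h(\{t\colon s_\alpha(t)=s\})=\|\dot s_\alpha=s\|$ for all $s$. For $\alpha<\beta$, the image of the set
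$$E_{\alpha\beta}=\{t\colon\alpha\in s_\beta(t)\mbox{ and }s_\alpha(t)=s_\beta(t)\cap\alpha\}$$
is at least $e_{\alpha\beta}$, so $E_{\alpha\beta}\in\cu D$.

(i) Suppose $\varphi$ has the tree property with $k$. Make the pairs $(s,\alpha)$, where $\alpha<\sigma^+$ and $s\in[\alpha]^{<\sigma}$, into a tree in which the predecessors of $(s,\alpha)$ are the pairs $(s\cap\gamma,\gamma)$ for $\gamma\in s$. Any finite part of this tree maps into $\omega^{<\omega}$: number its nodes, and send each node to the list of its predecessors in that part, followed by itself. Chains go to chains, and nodes with the same $s$ go to distinct siblings. By compactness, some model $\cu M$ of $T$ contains tuples $b_{s,\alpha}$ such that chains have value $0$, and any $k$ nodes with the same $s$ have value $1$.

Let $g_\alpha[t]=b_{s_\alpha(t),\alpha}$. Since each $E_{\alpha\beta}$ is in $\cu D$, the set $\{\varphi(x,g_\alpha)\colon\alpha<\sigma^+\}$ is finitely satisfiable in $\cu M_{\cu D}$. Suppose $a$ satisfies it. Then
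$$C_\alpha=\{t\colon\varphi(a[t],g_\alpha[t])<1\}\in\cu D .$$
Choose $s^*_\alpha$ so that $C^*_\alpha=\{t\in C_\alpha\colon s_\alpha(t)=s^*_\alpha\}$ has nonzero image under $h$. When $\alpha$ has cofinality $\sigma$, the set $s^*_\alpha$ is bounded in $\alpha$. By Fodor's lemma and $\sigma^{<\sigma}=\sigma$, there are $\sigma^+$ ordinals $\alpha$ with the same $s^*_\alpha$. By Lemma \ref{l-linked}, $k$ of the corresponding sets $C^*_\alpha$ have a common point $t$. Then $a[t]$ shows that $k$ nodes with the same $s$ have value less than $1$, a contradiction.

(ii) By (i), we may assume that $T$ is simple and that Definition \ref{d-low} fails for some $\varphi$ and $\varepsilon$. By the pigeonhole principle, there is an $r$ with the following property. For infinitely many $k$, and hence for all $k$, some indiscernible sequence has value greater than $r+\varepsilon/2$ while its first $k$ terms have value at most $r$. Rescale $\varphi$ and lengthen the sequences. For each $k$ we get a finite $N_k$ and a sequence $\langle b^k_\alpha\rangle_{\alpha<\omega_1}$ in which any $k$ terms have value $0$ and any $N_k$ terms have value $1$.

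Let $\cu M$ contain these sequences, and put $n(t)=|s_\omega(t)|$ and $g_\alpha[t]=b_\alpha^{n(t)}$. Since $E_{m\omega}\in\cu D$ for all finite $m$, the function $n$ is nonstandard modulo $\cu D$. So $\{\varphi(x,g_\alpha)\colon\alpha<\omega_1\}$ is finitely satisfiable in $\cu M_{\cu D}$.

Suppose $a$ satisfies this set, and define $C_\alpha$ as before. For each $\alpha$ there is a $k$ such that $\{t\in C_\alpha\colon n(t)=k\}$ has nonzero image. One $k$ works for uncountably many $\alpha$. By Lemma \ref{l-linked}, $N_k$ of these sets have a common point, which is impossible.
\end{proof}

\section{Low theories}

For a finite set $\Phi(x,b)$ of formulas, define
$$\partial(\Phi/A)=\sup\Big\{v\Big(\bigcup_{i<\omega}\Phi(x,b_i)\Big)\colon\langle b_i\rangle\mbox{ is $A$-indiscernible and }b_0=b\Big\}.$$
This is the least $r$ such that $\{\varphi\dotminus r\colon\varphi\in\Phi\}$ does not divide over $A$. It is monotone in $\Phi$, and $v(\Phi)\le\partial(\Phi/A)$. In the next two lemmas, $\psi(x,y)$ is a formula and $A$ is an enumerated countable set.

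\begin{lemma}\label{l-usc}
If $T$ is low, then $\partial(\psi(x,b)/A)$ is an upper semicontinuous function of $\tp(bA)$.
\end{lemma}

\begin{proof}
Define $\partial_k$ in the same way as $\partial$, using only $b_0,\ldots,b_{k-1}$. The types of the pairs $(A,\langle b_i\rangle)$ with $\langle b_i\rangle$ indiscernible over $A$ form a compact space. The function $\partial_k$ is the maximum of a continuous function on this space over the fibers of the restriction to $\tp(b_0A)$. So $\partial_k$ is upper semicontinuous. By lowness, $\partial_k$ converges uniformly to $\partial$.
\end{proof}

\begin{lemma}\label{l-antichain}
Suppose $T$ is low, and $C$ is a closed set of types $\tp(bA)$ on which $\partial(\psi(x,b)/A)<1/2$. There is a finite $N$ such that whenever $\tp(b_iA)\in C$ for all $i<N$, there are $i<j<N$ with
$$\partial(\{\psi(x,b_i),\psi(x,b_j)\}/A)<1/2 .$$
\end{lemma}

\begin{proof}
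Call a pair \emph{bad} if the displayed inequality fails. By Lemma \ref{l-usc}, this is a closed condition. If there is no such $N$, compactness gives a set $A$ and an infinite sequence $\langle b_i\rangle$ with $\tp(b_iA)\in C$ in which all pairs are bad.

Take $\cu N\prec\FM$ containing $A$ and all $b_i$, and fix a non-principal ultrafilter over $\omega$. Let $b$ realize the limit of $\tp(b_i/\cu N)$, and let $b'$ realize the limit of $\tp(b_i/\cu Nb)$. Then $\tp(bA)\in C$, the pair $b,b'$ is bad, and $b\equiv_{\cu N}b'$. Also $b'\ind_{\cu N}b$, since a limit of types realized in $\cu N$ does not divide over $\cu N$.

Let $r=\partial(\psi(x,b)/A)$, so $r<1/2$. By Extension, $\psi(x,b)\dotminus r$ belongs to a complete type $q(x,b)$ over $\cu Nb$ that does not divide over $A$. Its conjugate $q(x,b')$ has the same restriction to $\cu N$. By the Independence Theorem, some $a$ realizes both types and satisfies $a\ind_{\cu N}bb'$. Since $a\ind_A\cu N$, we have $a\ind_Abb'$. So the pair $b,b'$ is not bad, a contradiction.
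\end{proof}

\begin{lemma}\label{l-step}
Let $\FB$ be a complete c.c.c.\ Boolean algebra with $|\FB|\le2^\lambda$. Suppose $T$ is low and a $T$-problem is posed at $\cu U\in\St(\FB)$. Then $\FB$ is a complete subalgebra of a complete c.c.c.\ algebra $\FB'$ with $|\FB'|\le2^\lambda$, and the problem has a solution in some ultrafilter $\cu U'\supseteq\cu U$ of $\FB'$.
\end{lemma}

\begin{proof}
For finite $u\subseteq\lambda$, let
$$O_u=\{\cu W\in\St(\FB)\colon\partial(\Phi_u^{\cu W}/A^{\cu W})<1/2\}.$$
By Lemma \ref{l-usc}, $O_u$ is open. It contains $\cu U$, and it decreases as $u$ increases. Let $\BQ$ be the set of pairs $(a,u)$ with $0\ne a\in\FB$ and $[a]\subseteq O_u$. Put $(a',u')\le(a,u)$ if $a'\le a$ and $u'\supseteq u$. Let $\FB'$ be the completion of $\BQ$. If $(a,u)\in\BQ$ and $0\ne a'\le a$, then $(a',u)\in\BQ$. It follows that $a\mapsto(a,\emptyset)$ is a complete embedding of $\FB$.

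Let $c_\alpha=\bigvee\{(a,u)\in\BQ\colon\alpha\in u\}$. For each finite $u$ and $a\in\cu U$, some $a'\in\cu U$ below $a$ has $[a']\subseteq O_u$. Hence $\cu U\cup\{c_\alpha\colon\alpha<\lambda\}$ extends to an ultrafilter $\cu U'$.

To see that $\langle c_\alpha\rangle$ is a solution, suppose $\bigwedge_{\alpha\in u}c_\alpha\in\cu W$ and $v(\Phi^{\cu W}_u)>1/2$. By continuity, this inequality holds throughout $[a]$ for some $a\in\cu W\cap\FB$. Since $a\wedge\bigwedge_{\alpha\in u}c_\alpha\ne0$, there is a condition $(a',u')$ with $a'\le a$ and $u'\supseteq u$. Then $[a']\subseteq O_u$, so $v\le\partial<1/2$ on $[a']$, a contradiction.

It remains to check the chain condition, which also gives $|\FB'|\le2^\lambda$. Let $(a_i,u_i)\in\BQ$ for $i<\omega_1$. There are countably many strict formulas, so we may assume that $\max_{\alpha\in u_i}\varphi_\alpha=\psi(x,y_i)$ for a single $\psi$ and finite tuples $y_i$ from $Y$.

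The types $\tp(bA)$ with $\partial(\psi(x,b)/A)<1/2$ form an open subset $O$ of a compact metrizable space. So there are countably many closed subsets of $O$ such that every compact subset of $O$ lies in one of them. For each $i$, the types of $(y_i,Y_0)$ under $\pi(\cu W)$, for $\cu W\in[a_i]$, form a compact subset of $O$. We may assume that these sets all lie in one closed $C\subseteq O$.

Take $N$ as in Lemma \ref{l-antichain}. By Lemma \ref{l-linked}, some $\cu W$ contains $a_i$ for $N$ values of $i$. For two of these, say $i$ and $j$, we have $\cu W\in O_{u_i\cup u_j}$. Choose $a\in\cu W$ below $a_i\wedge a_j$ with $[a]\subseteq O_{u_i\cup u_j}$. Then $(a,u_i\cup u_j)$ extends both conditions.
\end{proof}

\begin{thm}\label{t-low}
For every uncountable $\lambda$ there is a regular ultrafilter $\cu D$ over $\lambda$ such that a metric theory is saturated by $\cu D$ if and only if it is low.
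\end{thm}

\begin{proof}
We build a chain $\langle\FB_\xi\rangle_{\xi\le2^\lambda}$ of complete c.c.c.\ algebras of cardinality at most $2^\lambda$, each a complete subalgebra of the later ones, and an increasing chain of ultrafilters $\cu U_\xi$. Let $\FB_0=\FA_{\aleph_0}$, and let $\cu U_0$ contain all $e_{\alpha\beta}$. At a limit stage, take the completion of the union and any ultrafilter extending the earlier ones. This preserves the c.c.c.\ by [ST71].

At a successor stage, consider one problem for a low theory, and apply Lemma \ref{l-step} if that problem is posed at $\cu U_\xi$. By Remark \ref{r-problem}, the usual bookkeeping lets us consider every problem over each $\FB_\xi$, $\xi<2^\lambda$, at some later stage.

The cofinality of $2^\lambda$ exceeds $\lambda$. So the final algebra $\FB$ is the union of the earlier ones, and each problem over $\FB$ comes from one of them. Thus every problem for a low theory that is posed at the final ultrafilter $\cu U$ has a solution in $\cu U$. Let $\cu D$ be built from $(\FB,\cu U)$, and apply Lemmas \ref{l-transfer} and \ref{l-omit}.
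\end{proof}

\section{Simple theories}

Without lowness we no longer have Lemma \ref{l-usc}. Instead we work with ultrafilters that are complete enough to decide whole types.

\begin{lemma}\label{l-cover}
Suppose $\sigma$ is strongly inaccessible, $T$ is simple, $A$ is countable, and $\varphi_\alpha(x,b_\alpha)$ is a formula with parameters for each $\alpha<\sigma^+$. Let $\Phi_w=\{\varphi_\alpha(x,b_\alpha)\colon\alpha\in w\}$. There are sets $Z_i\subseteq\sigma^+$, for $i<\sigma$, such that:
\begin{itemize}
\item[(i)] Each $\Phi_{Z_i}$ is satisfiable.
\item[(ii)] If $|w|<\sigma$ and $\Phi_w$ does not divide over $A$, then $w\subseteq Z_i$ for some $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\{d_\gamma\colon\gamma<\sigma^+\}$ be an elementary substructure of $\FM$ containing $A$ and all $b_\alpha$. Write $d_u=\{d_\gamma\colon\gamma\in u\}$. We fix the following:
\begin{itemize}
\item countably many finitary functions on $\sigma^+$, including constants, such that $A\subseteq d_u\prec\FM$ whenever $u$ is closed under them;
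\item for each $\gamma$, a countable $w_\gamma\subseteq\gamma$ with $d_\gamma\ind_{d_{w_\gamma}}\{d_\beta\colon\beta<\gamma\}$;
\item for each $\gamma$, an injection $f_\gamma\colon\gamma\to\sigma$.
\end{itemize}
Call $u$ \emph{closed} if $|u|<\sigma$, $u$ is closed under the fixed finitary functions, and for each $\gamma\in u$ we have $w_\gamma\subseteq u$ and $u\cap\gamma=f_\gamma^{-1}(u\cap\sigma)$. Every subset of $\sigma^+$ of cardinality less than $\sigma$ lies in a closed set. If $u,u'$ are closed and $u\cap\sigma=u'\cap\sigma$, then $u\cap u'$ is an initial segment of both.

Consider the pairs $(u,q)$ where $u$ is closed and $q(x)$ is a complete type over $d_u$ that does not divide over $A$. The \emph{color} of $(u,q)$ consists of $u\cap\sigma$, the order type of $u$, and the values that $q$ gives to strict formulas, with each parameter $d_\gamma$ named by the position of $\gamma$ in $u$. There are at most $\sigma$ colors.

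\medskip
\textbf{Claim \ref{l-cover}.1.} If $(u_1,q_1),\ldots,(u_n,q_n)$ have the same color, then $q_1\cup\cdots\cup q_n$ extends to a complete type over $d_{u_1\cup\cdots\cup u_n}$ that does not divide over $A$.

\medskip
Proof of Claim \ref{l-cover}.1. We argue by induction on $n$. Let $u=u_n$ and $u'=u_1\cup\cdots\cup u_{n-1}$, and let $q'$ be given by the inductive hypothesis. The sets $u\cap u_i$ are initial segments of $u$, so $z=u\cap u'$ equals $u\cap u_i$ for some $i<n$. Hence $A\subseteq d_z\prec\FM$. Since $z$ is an initial segment of both $u$ and $u_i$, and the colors agree, $q_n$ and $q'$ have the same restriction to $d_z$.

We show by induction on $\gamma$ that $d_{u\cap\gamma}\ind_{d_z}d_{u'\cap\gamma}$. Limit steps follow from finite character. Consider the step from $\gamma$ to $\gamma+1$. If $z\not\subseteq\gamma$, then $u\cap(\gamma+1)\subseteq z$ and there is nothing to prove. Suppose $z\subseteq\gamma$, so that $\gamma$ is in at most one of $u,u'$. If $\gamma\in u$, then $w_\gamma\subseteq u\cap\gamma$, so $d_\gamma\ind_{d_{u\cap\gamma}}d_{u'\cap\gamma}$, and the step follows by symmetry and transitivity. The case $\gamma\in u'$ is the same with $u$ and $u'$ exchanged.

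Thus $d_u\ind_{d_z}d_{u'}$. By the Independence Theorem, $q_n\cup q'$ has a realization $a$ with $a\ind_{d_z}d_ud_{u'}$. Since $a\ind_Ad_z$, we have $a\ind_Ad_ud_{u'}$. This proves the claim.

\medskip
For each color $i$, let $Z_i$ be the set of $\alpha$ such that $\varphi_\alpha(x,b_\alpha)\in q$ for some pair $(u,q)$ of color $i$. Then (i) follows from the claim and compactness, and (ii) follows from Extension.
\end{proof}

\begin{thm}\label{t-simple}
Let $\sigma$ be an uncountable supercompact cardinal and $\lambda=\sigma^+$. There is a regular ultrafilter $\cu D$ over $\lambda$ such that a metric theory is saturated by $\cu D$ if and only if it is simple.
\end{thm}

\begin{proof}
Let $\chi=2^\lambda$. Take an elementary embedding $j\colon V\to V'$ with critical point $\sigma$, such that $j(\sigma)>\chi$ and $V'$ is closed under $\chi$-sequences.

Let $\BP$ be the set of partial functions $p$ on $\chi$ with $|p|<\sigma$, where $p(\xi)\in[\xi]^{<\sigma}$ for $\xi<\lambda$ and $p(\xi)\in\sigma$ for $\xi\ge\lambda$. Let $\BP_\xi$ consist of the conditions with domain contained in $\xi$. Let $\FB$ and $\FB_\xi$ be the completions. Then $\FB_\lambda=\FA_\sigma$, and $\FB$ has the $\sigma^+$-chain condition and cardinality $\chi$. Also $\FB=\bigcup_{\xi<\chi}\FB_\xi$, and each problem over $\FB$ comes from some $\FB_\xi$. List the problems for simple theories as $\langle\Pi_\xi\rangle_{\lambda\le\xi<\chi}$, with each appearing cofinally often.

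We construct a descending sequence of conditions $p_\xi\in j(\BP_\xi)$, for $\lambda\le\xi<\chi$, such that $p_\xi$ decides $j(a)$ for every $a\in\FB_\xi$. The sets
$$\cu U_\xi=\{a\in\FB_\xi\colon p_\xi\le j(a)\}$$
will then form an increasing chain of ultrafilters. The union of a descending sequence of at most $\chi$ conditions of $j(\BP_\xi)$ is again a condition. So any condition can be extended to one that makes all the required decisions, and limit stages present no difficulty.

Let $p_\lambda$ extend the condition $\{(j(\alpha),j''\alpha)\colon\alpha<\lambda\}$. Then every $e_{\alpha\beta}$ is in $\cu U_\lambda$.

Now let $p_\xi$ be given. Suppose that $\Pi_\xi$ is a problem over $\FB_\xi$ that is posed at $\cu U_\xi$; otherwise no special step is needed. A generic filter $G$ for $\BP_\xi$ determines a type $\pi(G)$, in which the value of each formula is the limit of its values along $G$. The forcing adds no sequences of length less than $\sigma$ and preserves $\sigma^+$. So in $V[G]$, $\sigma$ is still inaccessible, the theory is still simple, and Lemma \ref{l-cover} applies to $\Phi^G_\lambda$ and $A^G$. Let $\dot Z=\langle\dot Z_i\rangle_{i<\sigma}$ name the resulting sets, and put
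$$c_\alpha=\bigvee_{i<\sigma}\big(\{(\xi,i)\}\wedge\|\alpha\in\dot Z_i\|\big)\in\FB_{\xi+1}.$$
For finite $u$, the element $\bigwedge_{\alpha\in u}c_\alpha$ forces $v(\Phi_u^G)=0$. So it is disjoint from every $a\in\FB_\xi$ such that $v(\Phi_u^{\cu W})>1/2$ for all $\cu W\in[a]$. By continuity, $\langle c_\alpha\rangle$ is a solution of $\Pi_\xi$ in any ultrafilter that contains it.

We must arrange that each $c_\alpha$ is in $\cu U_{\xi+1}$. For each strict formula in $Y$ and each $\varepsilon>0$, there is an $a\in\cu U_\xi$ such that throughout $[a]$ the value of the formula is within $\varepsilon$ of its value at $\cu U_\xi$. Since $p_\xi\le j(a)$, the condition $p_\xi$ forces over $V'$ that the generic type of $j(\Pi_\xi)$, restricted to the variables $j''Y$, is a copy of $\pi(\cu U_\xi)$. Moreover $j(Y_0)=j''Y_0$.

Whether a finite set of formulas divides over a countable set depends only on a type in countably many variables, and is absolute between models of set theory with the same reals. Hence $p_\xi$ forces that the formulas of $j(\Pi_\xi)$ with indices in $j''\lambda$ do not divide over the base of $j(\Pi_\xi)$.

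The set $j''\lambda$ is in $V'$ and has cardinality less than $j(\sigma)$ there. By Lemma \ref{l-cover} (ii) and elementarity, there are $p'\le p_\xi$ in $j(\BP_\xi)$ and $i<j(\sigma)$ such that $p'$ forces $j''\lambda\subseteq j(\dot Z)_i$. Let $p_{\xi+1}$ extend $p'\cup\{(j(\xi),i)\}$. Then $p_{\xi+1}\le j(c_\alpha)$ for all $\alpha<\lambda$, as required.

Let $\cu U=\bigcup_\xi\cu U_\xi$. Every problem for a simple theory that is posed at $\cu U$ has a solution in $\cu U$. Let $\cu D$ be built from $(\FB,\cu U)$, and apply Lemmas \ref{l-transfer} and \ref{l-omit}.
\end{proof}

\begin{cor}\label{c-main}
Let $T',T$ be metric theories with $T'\lek T$.
\begin{itemize}
\item[(i)] If $T$ is low, then $T'$ is low. In particular, $T'$ has neither SOP$_2$ nor TP$_2$, and $T$ is not $\lek$-maximal.
\item[(ii)] Assume there is an uncountable supercompact cardinal. If $T$ has neither SOP$_2$ nor TP$_2$, then $T'$ has neither, and $T$ is not $\lek$-maximal.
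\end{itemize}
\end{cor}

\begin{proof}
By Theorems \ref{t-dichotomy}, \ref{t-low} and \ref{t-simple}.
\end{proof}

\section{OK ultrafilters that are not good}

An ultrafilter $\cu D$ over a set of cardinality $\lambda$ is \emph{OK} if every monotone map $g\colon[\lambda]^{<\omega}\to\cu D$ for which $g(u)$ depends only on $|u|$ has a multiplicative refinement. The \emph{lower cofinality} $\lcf(\cu D)$ is the least cardinality of a co-initial set of nonstandard elements of $(\omega,\le)_{\cu D}$. A good regular ultrafilter saturates $(\omega,\le)$, so its lower cofinality exceeds $\lambda$.

\begin{thm}\label{t-OK}
For every uncountable regular cardinal $\lambda$, there is a regular ultrafilter $\cu D$ over a set of cardinality $\lambda$ that is OK and has $\lcf(\cu D)\le\lambda$. In particular, $\cu D$ is not good.
\end{thm}

\begin{proof}
Let $I$ be the set of finite partial functions from $\lambda$ into $[\lambda]^{<\omega}$. For $t\in I$, put $s_\zeta(t)=t(\zeta)$ if this is defined, and $s_\zeta(t)=\emptyset$ otherwise. For $p\in I$, let $[p]=\{t\in I\colon t\supseteq p\}$. Let $P_\zeta$ be the set of $p\in I$ with domain contained in $[\zeta,\lambda)$.

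Call a filter $F$ over $I$ \emph{$\zeta$-free} if $a\cap[p]\ne\emptyset$ for all $a\in F$ and $p\in P_\zeta$. By Zorn's lemma, every $\zeta$-free filter extends to a maximal one. Say that $p$ \emph{forces} $X\subseteq I$ over $F$ if $a\cap[p]\subseteq X$ for some $a\in F$. Say that $p$ \emph{decides} $X$ if it forces $X$ or $I\setminus X$.

\medskip
\textbf{Claim \ref{t-OK}.1.} Let $F$ be a maximal $\zeta$-free filter and $p\in P_\zeta$. If no extension of $p$ in $P_\zeta$ forces $I\setminus X$, then $p$ forces $X$. Hence some extension of $p$ in $P_\zeta$ decides $X$.

\medskip
Proof of Claim \ref{t-OK}.1. Let $X'=X\cup(I\setminus[p])$, and take $a\in F$ and $q\in P_\zeta$. If $q$ is compatible with $p$, then $a\cap[p\cup q]$ meets $X$. If not, then $a\cap[q]$ is a non-empty subset of $I\setminus[p]$. In both cases $a\cap X'\cap[q]\ne\emptyset$. By maximality $X'\in F$, so $p$ forces $X$. This proves the claim.

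\medskip
We build an increasing chain $\langle F_\zeta\rangle_{\zeta<\lambda}$ in which $F_\zeta$ is a maximal $\zeta$-free filter. The first filter $F_0$ is arbitrary. Given $F_\zeta$, the sets $\{t\colon u\subseteq s_\zeta(t)\}$, for finite $u\subseteq\lambda$, generate with $F_\zeta$ a $(\zeta+1)$-free filter. Let $F_{\zeta+1}$ be a maximal one extending it.

Let $\delta<\lambda$ be a limit ordinal. For $\zeta<\delta$, let $P_\zeta^\delta$ be the set of $p\in P_\zeta$ whose domain and values are all subsets of $\delta$. Let $\cu A_\delta$ be the family of all $X\subseteq I$ such that
\begin{quote}
for every $\zeta<\delta$, every $p\in P_\zeta^\delta$ has an extension in $P_\zeta^\delta$ that decides $X$ over $F_\zeta$.
\end{quote}
Then $\cu A_\delta$ is a Boolean subalgebra of $\cu P(I)$. Let $\cu J_\delta$ be the set of $X\in\cu A_\delta$ such that, for all sufficiently large $\zeta<\delta$, no $p\in P_\zeta^\delta$ forces $X$ over $F_\zeta$.

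We check that $\cu J_\delta$ is a proper ideal of $\cu A_\delta$. It is closed downward, contains $\emptyset$, and omits $I$. Suppose $X,X'\in\cu A_\delta$ and $p\in P_\zeta^\delta$ forces $X\cup X'$ over $F_\zeta$. Some extension of $p$ in $P^\delta_\zeta$ decides both sets, and since $F_\zeta$ is $\zeta$-free it forces one of them. So $\cu J_\delta$ is closed under finite unions. Choose an ultrafilter $\cu V_\delta$ of $\cu A_\delta$ that is disjoint from $\cu J_\delta$.

\medskip
\textbf{Claim \ref{t-OK}.2.} $\cu V_\delta\cup\bigcup_{\zeta<\delta}F_\zeta$ generates a $\delta$-free filter.

\medskip
Proof of Claim \ref{t-OK}.2. Let $X\in\cu V_\delta$, $a\in\bigcup_{\zeta<\delta}F_\zeta$, and $q\in P_\delta$. Since $X\notin\cu J_\delta$, there is a $\zeta<\delta$ with $a\in F_\zeta$ for which some $p\in P_\zeta^\delta$ forces $X$ over $F_\zeta$. Say $a'\cap[p]\subseteq X$ with $a'\in F_\zeta$. The domains of $p$ and $q$ are disjoint, so $p\cup q\in P_\zeta$. Therefore
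$$\emptyset\ne a\cap a'\cap[p\cup q]\subseteq a\cap X\cap[q].$$
This proves the claim.

\medskip
Let $F_\delta$ be a maximal $\delta$-free filter extending the one in Claim \ref{t-OK}.2. This completes the construction. Put $\cu D=\bigcup_{\zeta<\lambda}F_\zeta$.

\emph{$\cu D$ is a regular ultrafilter.} Let $X\subseteq I$. For each $\zeta<\lambda$ and $p\in P_\zeta$, use Claim \ref{t-OK}.1 to choose an extension $g(\zeta,p)\in P_\zeta$ that decides $X$ over $F_\zeta$. Since $\lambda$ is regular and uncountable, there is a limit $\delta<\lambda$ such that $g(\zeta,p)\in P_\zeta^\delta$ whenever $\zeta<\delta$ and $p\in P_\zeta^\delta$. Then $X\in\cu A_\delta$, so $X$ or its complement is in $\cu V_\delta\subseteq\cu D$. The sets $\{t\colon\alpha\in s_0(t)\}$, for $\alpha<\lambda$, regularize $\cu D$.

\emph{$\lcf(\cu D)\le\lambda$.} Each function $t\mapsto|s_\zeta(t)|$ is nonstandard modulo $\cu D$. Let $n\colon I\to\omega$ be any nonstandard function. There is a single $\zeta<\lambda$ such that $\{t\colon n(t)\ge k\}\in F_\zeta$ for all $k<\omega$. Let
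$$X=\{t\colon|s_\zeta(t)|\le n(t)\}.$$
Every $p\in P_\zeta$ with $\zeta$ in its domain forces $X$ over $F_\zeta$, as we see by taking $k=|p(\zeta)|$. So no element of $P_\zeta$ forces $I\setminus X$. By Claim \ref{t-OK}.1 applied to the empty function, $X\in F_\zeta$. Thus the $\lambda$ functions $|s_\zeta|$ are co-initial.

\emph{$\cu D$ is OK.} Let $X_0\supseteq X_1\supseteq\cdots$ be in $\cu D$. Let $n(t)$ be the greatest $k\le|s_0(t)|$ with $t\in X_k$, or $0$ if there is none. Then $n$ is nonstandard, so $|s_\zeta|\le n$ modulo $\cu D$ for some $\zeta$. The map
$$u\mapsto\{t\in X_0\colon u\subseteq s_\zeta(t)\mbox{ and }|s_\zeta(t)|\le n(t)\}$$
takes values in $\cu D$, is multiplicative, and refines $u\mapsto X_{|u|}$.
\end{proof}

By [Ke22], an ultrafilter with $\lcf(\cu D)\le\lambda$ saturates no unstable theory. So Theorem \ref{t-OK} does not by itself remove the large cardinal from Theorem \ref{t-simple}. The next step toward that goal would be an affirmative answer to the following.

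\begin{question}
Does ZFC prove that some regular ultrafilter is OK and saturates the random graph, but is not good?
\end{question}

\end{document}
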